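\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\SAW}{\mathrm{SAW}}
\newcommand{\SAP}{\mathrm{SAP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\unf}{\mathsf{Unf}}
\newcommand{\Rfl}{\mathcal{R}}

\title[The endpoint of self-avoiding walk: short proofs]{A short proof that self-avoiding walk rarely ends at a given point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Duminil-Copin, Glazman, Hammond and Manolescu on the uniform $n$-step self-avoiding walk in $\Z^d$, $d\ge2$. We show that the walk ends next to the origin with probability at most $Cn^{-1/2}\log n$, which implies their bound $n^{-1/4+\eps}$ and Hammond's bound $n^{-1/2+\eps}$. We also show that the largest atom in the law of the endpoint tends to zero. The first proof rests on a telescoping sum and the Cauchy--Schwarz inequality, and the second on a single injection.
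\end{abstract}
\maketitle

\section{Introduction}

Self-avoiding walk goes back to the work of Flory and Orr on polymers \cite{Flory,Orr}. In low dimensions, even the weakest statements about where the walk ends have required long arguments. This paper shows that two of them follow from a few counting inequalities.

We rely on two classical results of Kesten \cite{Kesten}, the \emph{pattern theorem} and the \emph{identity for irreducible bridges}. Both are stated in Section~\ref{sec:kesten}, and everything else is proved here.

\subsection{The model}

Fix $d\ge2$. A \emph{walk} of length $n$ is a sequence $\ga=(\ga_0,\dots,\ga_n)$ of distinct vertices of $\Z^d$ in which consecutive terms are nearest neighbours. Thus all our walks are self-avoiding. We write $\SAW_n$ for the set of such walks with $\ga_0=0$, and $\Gamma$ for a sample from the uniform measure $\PP_n$ on $\SAW_n$. A walk \emph{closes} if its two ends are adjacent.

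\subsection{Earlier work on the endpoint}

For $d\ge5$ the walk is diffusive, by the work of Hara and Slade \cite{HS}. In every dimension it is sub-ballistic \cite{DCH} (see \cite{APPP} for a rate), and Madras \cite{Madras} used reflection to bound its mean-square displacement from below.

Duminil-Copin, Glazman, Hammond and Manolescu \cite{DGHM} proved that the walk closes with probability at most $n^{-1/4+o(1)}$, and that $\sup_x\PP_n(\Gamma_n=x)\to0$. Hammond \cite{Ham1} reworked their proof of the first statement, named it the \emph{snake method}, and obtained $n^{-1/2+o(1)}$. For $d=2$ he also reached $n^{-4/7+o(1)}$ along a set of odd lengths of positive upper density \cite{Ham2}.

\subsection{Results}

Our first theorem bounds the closing probability.

\begin{theorem}\label{t.close}
Let $d\ge2$. There is a constant $C=C(d)$ such that, for all $n\ge2$,
\[
\PP_n\big(\|\Gamma_n\|=1\big)\le C\,n^{-1/2}\log n .
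\]
In particular, for each $\eps>0$ this probability is at most $n^{-1/4+\eps}$ once $n$ is large.
\end{theorem}

Three ideas in the proof come from \cite{DGHM}: cutting a polygon at its lexicographically largest vertex, comparing nested avoidance events, and redistributing patterns. In \cite{DGHM,Ham1} they enter an argument by contradiction. One selects a time, transfers a large conditional closing probability to nearby times through Gaussian estimates, finds polygons with many such times, and iterates a halving bound. We replace all of these steps with upper bounds on two sums, whose terms are reciprocals of each other. The only thing we need to know about the redistribution of patterns is that a hypergeometric law has small atoms.

The second theorem is \cite[Theorem 1.2]{DGHM}.

\begin{theorem}\label{t.deloc}
Let $d\ge2$. Then $\lim_{n\to\infty}\sup_{x\in\Z^d}\PP_n(\Gamma_n=x)=0$.
\end{theorem}

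The original proof treats bridges, then half-space walks, then general walks in two cases, by a series of multi-valued maps. We keep its idea of unfolding the walk and operating on a bridge at a renewal time. By inserting only bridges from a suitable family, we get one injection that handles all walks at once.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:shell} deals with patterns. Theorem~\ref{t.deloc} is proved in Section~\ref{sec:deloc}, and Theorem~\ref{t.close} in Section~\ref{sec:close}. The proof of Theorem~\ref{t.close} uses neither Section~\ref{sec:length} nor Section~\ref{sec:deloc}.

\section{Preliminaries}\label{sec:pre}

\subsection{General notation}

Let $e_1,\dots,e_d$ be the standard basis. The \emph{height} of $u\in\Z^d$ is its first coordinate, and $\pi(u)\in\Z^{d-1}$ is the vector of its other coordinates. We write $|\ga|$ for the length of $\ga$ and $\ga[i,j]=(\ga_i,\dots,\ga_j)$. The concatenation $\ga\circ\ga'$ takes the steps of $\ga$ and then those of $\ga'$. A unit vector also stands for the corresponding one-step walk.

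Let $c_n=|\SAW_n|$, and let $c_n(x)$ count the elements of $\SAW_n$ that end at $x$. Since $c_{n+m}\le c_nc_m$, the limit $\mu=\lim c_n^{1/n}\ge1$ exists, and
\begin{equation}\label{e.trivial}
c_{n+1}+c_{n+2}\le 2d\,c_n+c_{n+2}\le 5d^2c_n .
\end{equation}

\subsection{Unfolding}

Let $\Rfl$ change the sign of the first coordinate. Suppose that $\ga$ ends at one of its highest vertices and $\eta$ starts at one of its highest vertices. Then $\ga\circ e_1\circ\Rfl\eta$ is self-avoiding, because its last part lies strictly above its first. This device is due to Hammersley and Welsh \cite{HW}, and we use it in two ways.

As in \cite{DGHM}, the \emph{hanging time} of a walk is the time at which it visits its lexicographically largest vertex. This vertex has maximal height. If $\ga\in\SAW_n$ has hanging time $j$, we may therefore define
\[
\unf(\ga)=\ga[0,j]\circ e_1\circ\Rfl\ga[j,n]\in\SAW_{n+1}.
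\]
Next, let $H_m$ be the set of walks in $\SAW_m$ with hanging time $0$, and put $h_m=|H_m|$. Joining the time reversal of an element of $H_j$ to an element of $H_m$ as above gives
\begin{equation}\label{e.hh}
h_jh_m\le c_{j+m+1}.
\end{equation}

\subsection{Two results of Kesten}\label{sec:kesten}

An index $k\in\{0,\dots,|\ga|\}$ is a \emph{renewal time} of $\ga$ if no earlier vertex is higher than $\ga_k$ and every later vertex is strictly higher than $\ga_k$. A walk $\beta$ is a \emph{bridge} if $0$ and $|\beta|$ are renewal times. It is \emph{irreducible} if $|\beta|>0$ and there are no others. A concatenation of bridges is a bridge, and cutting a bridge at its renewal times gives its unique factorization into irreducible ones.

An \emph{occurrence} of a walk $\chi$ in $\ga$ is a subwalk $\ga[i,j]$ that is a translate of $\chi$.

\begin{theorem}[Kesten \cite{Kesten}; see {\cite[Sections 7.2 and 4.2]{MS}}]\label{t.kesten}
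\leavevmode
\begin{enumerate}
\item[(a)] For every bridge $\chi$ of positive length there are $\delta,c>0$ such that, for all large $n$,
\[
\PP_n(\chi\text{ occurs fewer than }\delta n\text{ times in }\Gamma)\le e^{-cn}.
\]
\item[(b)] The sum of $\mu^{-|\beta|}$ over all irreducible bridges $\beta$ starting at $0$ equals $1$.
\end{enumerate}
\end{theorem}

Part (a) is a special case of the pattern theorem, which applies to any $\chi$ that occurs three times in some walk.

\section{Shells: definition and two estimates}\label{sec:shell}

The notion of a shell is taken from \cite{DGHM}, where it is traced back to \cite{Kesten}. We begin with an explicit pair of patterns. Let $Q=\{0,1,2,3\}^d$. Its \emph{boundary} consists of the vertices with a coordinate equal to $0$ or $3$, and the other vertices are \emph{interior}.

\begin{lemma}\label{l.patterns}
There are bridges $\chi^{I}$ and $\chi^{II}$, with ends outside $Q$, such that:
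\begin{enumerate}
\item[(i)] $\chi^{I}$ is obtained from $\chi^{II}$ by skipping two interior vertices of $Q$;
\item[(ii)] both visit the whole boundary of $Q$;
\item[(iii)] in any walk, distinct occurrences of $\chi^I$ or $\chi^{II}$ share no step.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define a walk $\xi_d$ from $0$ to $3e_1$ whose vertex set is $Q$. Writing $ab$ for $(a,b)$, let $\xi_2$ be
\[
00,\,10,\,11,\,01,\,02,\,03,\,13,\,\mathbf{12},\,\mathbf{22},\,23,\,33,\,32,\,31,\,21,\,20,\,30 .
\]
For $d\ge3$, let $\xi_d$ traverse the layers of $Q$ at heights $0,1,2,3$ in turn, following $\xi_{d-1}$ alternately forwards and backwards. The two bold vertices, prefixed by $d-2$ coordinates equal to $1$, are interior to $Q$. They are consecutive on $\xi_d$, and the vertices just before and after them are adjacent, so they can be skipped.

Let $\chi^{II}$ start at $-4e_1$, take four steps $e_1$, follow $\xi_d$, and end with a step $-e_2$. Skipping the two vertices gives $\chi^I$. Both are bridges, and (i) and (ii) hold. They open with maximal runs of steps $e_1$ of the same length, which is at least four. They contain no other run of four such steps, and they end with a different step. So no occurrence starts strictly inside another. As neither pattern is an initial part of the other, (iii) follows.
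\end{proof}

Call an occurrence of $\chi^I$ or $\chi^{II}$ a \emph{slot}, of type I or II, and call the corresponding translate of $Q$ its \emph{cube}. By (ii),
\begin{equation}\label{e.sealed}
\begin{gathered}
\text{a walk that has a vertex outside the cube of a slot, and avoids}\\
\text{the slot except possibly at its two ends, does not meet the cube.}
\end{gathered}
\end{equation}
Applying this to the parts of $\ga$ before and after a slot, we see that switching the type of the slot preserves self-avoidance. By (iii), a switch destroys no other slot. Since it can be undone, it creates none either.

\begin{definition}
The \emph{shell} of $\ga$ is the set of walks obtained from $\ga$ by switching the types of some of its slots.
\end{definition}

A shell with $S$ slots is thus a copy of $\{I,II\}^S$. By (i) and (ii), its members have the same ends and the same lexicographically largest vertex. The numbers $T_I$ and $T_{II}$ of slots of each type are determined by the shell and the length of the walk.

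By Theorem~\ref{t.kesten}(a), we may fix $\delta,c>0$ such that, for large $n$,
\begin{equation}\label{e.typical}
\PP_n\big(\min(T_I,T_{II})<\delta n\big)\le e^{-cn}.
\end{equation}
We call $\ga\in\SAW_n$ \emph{typical} if $\min(T_I,T_{II})\ge\delta n$.

\subsection{Changing the length by a fixed amount}\label{sec:length}

The next lemma plays the role of \cite[Lemma 3.3]{DGHM}. It is easier because $k$ is fixed.

\begin{lemma}\label{l.length}
Fix an integer $k\ge0$. As $n\to\infty$, uniformly in $x\in\Z^d$,
\[
c_n(x)\le 2\mu^{2k}c_{n-2k}(x)+o(c_n).
\]
\end{lemma}

\begin{proof}
Let $\ga\in\SAW_n$ be typical, and put $\theta=T_I/T_{II}$. For fixed $\ell\in\Z$, the numbers of walks of lengths $n+2\ell$ and $n$ in the shell of $\ga$ are in the ratio
\begin{equation}\label{e.ratio}
\binom{S}{T_{II}+\ell}\Big/\binom{S}{T_{II}}=(1+o(1))\,\theta^{\ell},
\end{equation}
uniformly in $\ga$. Choose $\lambda>\mu^2$ with $\lambda^k<2\mu^{2k}$.

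Taking $\ell>0$ and summing over shells, we find that at most
\[
(1+o(1))\lambda^{-\ell}c_{n+2\ell}\le(1+o(1))\lambda^{-\ell}c_{2\ell}\,c_n
\]
typical walks have $\theta>\lambda$. Since $\lambda^{-\ell}c_{2\ell}\to0$ as $\ell\to\infty$, there are $o(c_n)$ such walks. Taking $\ell=-k$, we find that at most $(1+o(1))\lambda^kc_{n-2k}(x)$ typical walks have $\theta\le\lambda$ and end at $x$. The atypical walks are covered by \eqref{e.typical}.
\end{proof}

\subsection{The time at which a slot is reached}

Number the slots of $\ga$ in order of appearance, and let $\tau_s(\ga)$ be the time at which slot $s$ ends. We call $s$ \emph{central} if $S/3\le s\le 2S/3$.

\begin{lemma}\label{l.spread}
There is a constant $K$ with the following property. Let $\Omega$ be the set of walks of length $n$ in the shell of a typical element of $\SAW_n$. For every central $s$ and every $j$,
\[
\big|\{\ga\in\Omega:\tau_s(\ga)=j\}\big|\le Kn^{-1/2}\,|\Omega| .
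\]
\end{lemma}

\begin{proof}
On $\Omega$, the time $\tau_s$ is a constant plus twice the number $W$ of type II slots among the first $s$. Put $t=T_{II}$ and $p=t/S\in[\delta,1-\delta]$, and let $B_i(w)=\binom iw p^w(1-p)^{i-w}$. Under the uniform law on $\Omega$, the probability that $W=w$ is
\[
\binom sw\binom{S-s}{t-w}\Big/\binom St=\frac{B_s(w)\,B_{S-s}(t-w)}{B_S(t)} .
\]
By Stirling's formula, $\max_wB_i(w)$ is of order $i^{-1/2}$, with constants depending only on $\delta$. The maximum of $B_S$ is attained at $t$. Since $s$, $S-s$ and $S$ all lie between $2\delta n/3$ and $n$, the lemma follows.
\end{proof}

\section{Uniform delocalization of the endpoint}\label{sec:deloc}

We shall insert a bridge into an unfolded walk. The following condition allows the bridge to be found again afterwards.

\begin{definition}
A bridge $\beta$ starting at $0$ is \emph{fresh} if $\pi(\beta_k)\ne\pi(\beta_{|\beta|})$ for every renewal time $k<|\beta|$. Let $\mathcal F$ be the set of fresh bridges.
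\end{definition}

\begin{lemma}\label{l.fresh}
We have $\sum_{\beta\in\mathcal F}\mu^{-|\beta|}=\infty$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t.kesten}(b), the weights $\mu^{-|\beta|}$ define a probability law on irreducible bridges. Concatenate independent samples from this law, and let $Y_i$ be the image under $\pi$ of the point reached after $i$ of them. A bridge $\beta$ with $i$ irreducible factors is the concatenation of the first $i$ samples with probability $\mu^{-|\beta|}$. It is then fresh exactly when $Y_i\notin\{Y_0,\dots,Y_{i-1}\}$. So the sum is the expected size of $\{Y_i:i\ge0\}$. This set is almost surely infinite, since the samples contain arbitrarily long runs of the irreducible bridge $e_1\circ e_2$.
\end{proof}

\begin{lemma}\label{l.inject}
For all $n\ge0$ and $x\in\Z^d$,
\[
\sum_{\beta\in\mathcal F,\ |\beta|\le n}c_{n-|\beta|}(x)\le c_{n+1}.
\]
\end{lemma}

\begin{proof}
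Let $\beta\in\mathcal F$, let $\ga\in\SAW_{n-|\beta|}$ end at $x$, and put $U=\unf(\ga)$. The hanging time of $\ga$ is a renewal time of $U$, so $U$ has a first renewal time $r$. Define
\[
w=U[0,r]\circ\beta\circ U[r,|U|].
\]
Apart from the two junctions, the three parts occupy disjoint ranges of heights. Hence $w\in\SAW_{n+1}$. We check that $w$ and $x$ determine $(\beta,\ga)$.

The first renewal time of $w$ is $r$. The renewal times of $w$ in $[r,r+|\beta|]$ are those of $\beta$, shifted by $r$. Also $\pi(w_{n+1})=\pi(x)+\pi(\beta_{|\beta|})$. Since $\beta$ is fresh, $r+|\beta|$ is therefore the first renewal time $t\ge r$ of $w$ such that
\[
\pi(w_t-w_r)=\pi(w_{n+1}-x).
\]
This recovers $\beta$ and $U$. If $y$ is the maximal height of $\ga$ and $x_1$ is the height of $x$, then $U$ ends at height $2y+1-x_1$, which gives $y$. The hanging time of $\ga$ is the last time at which $U$ has height $y$, and folding $U$ back there recovers $\ga$.
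\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.deloc}]
Fix a finite set $\mathcal B\subset\mathcal F$ and write $k_\beta=\lfloor|\beta|/2\rfloor$. Apply Lemma~\ref{l.inject} at $n$ to the bridges of even length, and at $n+1$ to those of odd length. With \eqref{e.trivial}, this gives, for large $n$,
\[
\sum_{\beta\in\mathcal B}c_{n-2k_\beta}(x)\le c_{n+1}+c_{n+2}\le5d^2c_n .
\]
Since $\mu^{-|\beta|}\le\mu^{-2k_\beta}$, Lemma~\ref{l.length} now yields, uniformly in $x$,
\[
\frac{c_n(x)}{c_n}\sum_{\beta\in\mathcal B}\mu^{-|\beta|}\le10d^2+o(1).
\]
By Lemma~\ref{l.fresh}, the sum can be made as large as we wish.
\end{proof}

\section{Quantitative decay for the probability of closing}\label{sec:close}

Let $\SAP_n$ be the set of closing walks in $H_n$; we call them \emph{polygons}. A closing walk of length $n\ge2$ defines an oriented cycle with $n+1$ vertices. Restarting this cycle at its lexicographically largest vertex, and translating, gives a polygon. Hence
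\begin{equation}\label{e.cyclic}
\PP_n(\|\Gamma_n\|=1)\le(n+1)\,|\SAP_n|/c_n .
\end{equation}

\subsection{An outline of the proof}

Follow a polygon for $j$ steps, and grow a second arm of length $m$ from the origin that avoids this first arm. Consider the proportion of second arms that end at the tip of the first. A second arm that does so is forbidden as soon as the first arm is extended. For fixed $m$, the sum of these proportions over $j$ therefore telescopes. After a small correction to the denominators, it is at most $\log(n+1)$.

Only the term with $j+m=n+1$ concerns polygons of the right length. However, once the shell is fixed, the place on the shell that is reached at time $j$ is spread over about $\sqrt n$ slots. The relevant proportion is thus of order at most $n^{-1/2}\log n$ on average, and the Cauchy--Schwarz inequality converts this into the theorem.

\subsection{Proof of Theorem~\ref{t.close}}

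By adjusting $C$, we may assume that $n$ is large. For $1\le j,m\le n$ and $\ga\in H_j$, let
\[
A_m(\ga)=\{\eta\in H_m:\ \eta\text{ visits none of }\ga_1,\dots,\ga_{j-1}\},
\]
and define
\[
a_m(\ga)=|A_m(\ga)|+\frac{h_m}{n},
\qquad
b_m(\ga)=\big|\{\eta\in A_m(\ga):\eta_m=\ga_j\}\big| .
\]
We need one estimate on the total size of $a$, and one on the ratio $b/a$.

\begin{lemma}\label{l.total}
We have $\displaystyle\sum_{j=1}^n\sum_{\ga\in H_j}a_{n+1-j}(\ga)\le5d^2c_n$.
\end{lemma}

\begin{proof}
If $\ga\in H_j$ and $\eta\in A_{n+1-j}(\ga)$, then the time reversal of $\ga[0,j-1]$ followed by $\eta$ is a walk of length $n$ with hanging time $j-1$. This walk determines $j$, $\eta$, and all of $\ga$ except its last step. So the terms $|A_{n+1-j}(\ga)|$ contribute at most $2d\,c_n$. The remaining terms contribute $\frac1n\sum_{j=1}^nh_jh_{n+1-j}\le c_{n+2}$, by \eqref{e.hh}. Now use \eqref{e.trivial}.
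\end{proof}

The second estimate is a summed form of the avoidance argument in \cite[Lemma 5.8]{DGHM}.

\begin{lemma}\label{l.telescope}
For every $\omega\in H_n$ and $1\le m\le n$,
\[
\sum_{j=1}^n\frac{b_m(\omega[0,j])}{a_m(\omega[0,j])}\le\log(n+1).
\]
\end{lemma}

\begin{proof}
Let $u_j$ be $h_m/n$ plus the number of walks in $H_m$ that visit none of $\omega_1,\dots,\omega_j$. Then $a_m(\omega[0,j])=u_{j-1}$ and $b_m(\omega[0,j])\le u_{j-1}-u_j$. Since $1-v\le-\log v$ for $v>0$, the sum is at most
\[
\sum_{j=1}^n\Big(1-\frac{u_j}{u_{j-1}}\Big)\le\log\frac{u_0}{u_n}\le\log\frac{h_m+h_m/n}{h_m/n}=\log(n+1).\qedhere
\]
\end{proof}

Let $q$ be the number of typical polygons in $\SAP_n$. Let $M$ be the set of pairs $(\omega,s)$ in which $\omega$ is a typical polygon and $s$ is a central slot of $\omega$. A typical polygon has at least $2\delta n$ slots, so $|M|\ge\delta nq/2$ for large $n$. For $(\omega,s)\in M$, put
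\[
\rho(\omega,s)=\frac{b_{n+1-j}(\omega[0,j])}{a_{n+1-j}(\omega[0,j])},
\qquad\text{where }j=\tau_s(\omega).
\]
We bound the sums of $1/\rho$ and of $\rho$ over $M$.

\medskip
\noindent\emph{The sum of $1/\rho$.}
If a polygon $\omega$ begins with $\ga\in H_j$, then its other arm $(0,\omega_n,\omega_{n-1},\dots,\omega_j)$ is counted by $b_{n+1-j}(\ga)$. Thus $\rho>0$, and at most $b_{n+1-j}(\ga)$ pairs $(\omega,s)\in M$ satisfy $\omega[0,\tau_s(\omega)]=\ga$. Grouping the pairs according to $\ga$ and using Lemma~\ref{l.total}, we get
\begin{equation}\label{e.inverse}
\sum_{M}\frac1\rho\le\sum_{j=1}^n\sum_{\ga\in H_j}a_{n+1-j}(\ga)\le5d^2c_n .
\end{equation}

\medskip
\noindent\emph{The sum of $\rho$.}
Let $\Omega$ be the set of walks of length $n$ in the shell of a typical polygon. All of them are typical polygons, and sets of this form partition the typical polygons. Fix $s$ and $m$. As $\omega$ varies in $\Omega$, the walk $\ga=\omega[0,\tau_s(\omega)]$ keeps its endpoint and changes only inside the cubes of its $s$ slots. The origin lies outside these cubes, so by \eqref{e.sealed} no walk in $A_m(\ga)$ meets them. It follows that $A_m(\ga)$, and hence
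\[
\rho_m(s):=\frac{b_m(\omega[0,\tau_s(\omega)])}{a_m(\omega[0,\tau_s(\omega)])},
\]
is the same for all $\omega\in\Omega$. Lemma~\ref{l.telescope}, applied to any one $\omega\in\Omega$, gives $\sum_s\rho_m(s)\le\log(n+1)$ for each $m$. By Lemma~\ref{l.spread},
\begin{align*}
\sum_{\omega\in\Omega}\ \sum_{s\text{ central}}\rho(\omega,s)
&=\sum_{m=1}^n\ \sum_{s\text{ central}}\rho_m(s)\,\big|\{\omega\in\Omega:\tau_s(\omega)=n+1-m\}\big|\\
&\le n\cdot\log(n+1)\cdot Kn^{-1/2}|\Omega| .
\end{align*}
Summing over the sets $\Omega$ yields
\begin{equation}\label{e.direct}
\sum_M\rho\le Kq\,n^{1/2}\log(n+1).
\end{equation}

\medskip
\noindent\emph{Conclusion.}
By the Cauchy--Schwarz inequality, \eqref{e.inverse} and \eqref{e.direct},
\[
\Big(\frac{\delta nq}2\Big)^2\le|M|^2\le\Big(\sum_M\frac1\rho\Big)\Big(\sum_M\rho\Big)\le5d^2K\,c_n\,q\,n^{1/2}\log(n+1).
\]
Therefore $q/c_n\le20d^2K\delta^{-2}n^{-3/2}\log(n+1)$. By \eqref{e.typical}, at most $e^{-cn}c_n$ polygons are atypical. So \eqref{e.cyclic} gives
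\[
\PP_n(\|\Gamma_n\|=1)\le(n+1)\Big(20d^2K\delta^{-2}n^{-3/2}\log(n+1)+e^{-cn}\Big)\le Cn^{-1/2}\log n,
\]
which proves Theorem~\ref{t.close}.\qed

\end{document}
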